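\documentclass[reqno]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\one}{\mathbf 1}
\newcommand{\HT}{\mathrm{HTHT}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\size}{\operatorname{size}}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cV}{\mathcal V}
\newcommand{\sa}{\mathsf a}
\newcommand{\st}{\mathsf s}
\newcommand{\av}[2]{\langle #1\rangle_{#2}}

\begin{document}

\title{On the boundedness range of the hybrid trilinear Hilbert transform}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the hybrid trilinear Hilbert transform
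\[
\mathrm{p.v.}\int_\R f_1(x-t)\,f_2(x+t+t^3)\,f_3(x-t^3)\,\frac{dt}{t}
\]
maps $L^{p_1}\times L^{p_2}\times L^{p_3}$ into $L^p$, where $1<p_j<\infty$ and $\frac1p=\sum\frac1{p_j}$, whenever
\[
p>\tfrac12,\qquad \tfrac1{p_1}+\tfrac1{p_2}<\tfrac32,\qquad \tfrac1{p_2}+\tfrac1{p_3}<\tfrac32 .
\]
This contains the whole Banach range. Benea, Bernicot and Lie had obtained a polytope inside the region $1<p<2$. Any further bound with $p>\frac12$ would enlarge the known range of the bilinear Hilbert transform. We also treat general coefficients and powers $t^a$ with $a\notin\{\frac12,1,2\}$. The low frequency component is controlled by a Rademacher--Menshov argument along stopping times, and the high frequency component by an elementary smoothing inequality.
\end{abstract}

\maketitle

\section{Introduction}

The subject of this paper is the \emph{hybrid trilinear Hilbert transform} of Benea, Bernicot and Lie \cite{BBL},
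\begin{equation}\label{def}
\HT^a_{\vec\lambda}(f_1,f_2,f_3)(x):=\mathrm{p.v.}\int_\R f_1(x-\lambda_1t)\,f_2(x-\lambda_2t-\lambda_3t^a)\,f_3(x-\lambda_4t^a)\,\frac{dt}t .
\end{equation}
Here $a>0$, and the $\lambda_i$ are nonzero reals with $\lambda_1\ne\lambda_2$ and $\lambda_3\neq\lambda_4$. The power $t^a$ means either $\operatorname{sgn}(t)|t|^a$ (the \emph{odd convention}) or $|t|^a$. The operator is modulation invariant, like the bilinear Hilbert transform, and it also carries the curvature of $(t,t^a)$. Its prototype is the case $a=3$, $\vec\lambda=(1,-1,-1,1)$. Throughout,
\[
1<p_1,p_2,p_3<\infty,\qquad \alpha_j:=1/p_j,\qquad 1/p:=\alpha_1+\alpha_2+\alpha_3,
\]
and ``bounded'' means bounded from $L^{p_1}\times L^{p_2}\times L^{p_3}$ into $L^p$.

The main result of \cite{BBL} (Theorem 1.3 and Corollary 1.4 there) gives boundedness when $\alpha$ lies in an open polytope $\mathbf D$ with seven vertices. Every point of $\mathbf D$ has $1<p<2$, and the diagonal $p_1=p_2=p_3=q$ meets $\mathbf D$ only for $3<q<4$.

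\subsection{Main results}

\subsubsection{The global behavior}
Call $\vec\lambda$ \emph{collinear} if $\lambda_2/\lambda_1+\lambda_3/\lambda_4=1$. This means that the argument of $f_2$ is an affine combination of those of $f_1$ and $f_3$. The prototype is not collinear.

\begin{theorem}\label{main}
Let $a\in(0,\infty)\setminus\{\frac12,1,2\}$.
\begin{itemize}
\item[(i)] If $\vec\lambda$ is not collinear, then $\HT^a_{\vec\lambda}$ is bounded whenever
\begin{equation}\label{range}
\alpha_1+\alpha_2<\tfrac32,\qquad \alpha_2+\alpha_3<\tfrac32,\qquad p>\tfrac12 .
\end{equation}
\item[(ii)] If $\vec\lambda$ is collinear, then $\HT^a_{\vec\lambda}$ is bounded whenever $p\ge1$, and also whenever $p_1,p_3>2$.
\end{itemize}
\end{theorem}

Thus the whole Banach range holds for every admissible $\vec\lambda$. On the diagonal, (i) allows all $q>\frac32$. The conditions in \eqref{range} are explained by the following.

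\begin{proposition}[\textsf{Limits of the range}]\label{limits}
Let $a\ne1$, use the odd convention, and suppose that $\HT^a_{\vec\lambda}$ is bounded.
\begin{itemize}
\item[(i)] The bilinear Hilbert transform with slopes $\lambda_1,\lambda_2$ is bounded on $L^{p_1}\times L^{p_2}$, and the one with slopes $\lambda_3,\lambda_4$ is bounded on $L^{p_2}\times L^{p_3}$.
\item[(ii)] If $\vec\lambda$ is collinear and $\lambda_1\lambda_4>0$, then $p\ge\frac12$.
\end{itemize}
\end{proposition}

Strong bounds for the bilinear Hilbert transform into $L^r$ with $r\le\frac23$ are a long-standing open problem; see \cite{H2}. Hence, among exponents with $p>\frac12$, the range \eqref{range} cannot be enlarged without progress on that problem. In the collinear case Theorem \ref{main}(ii) reaches every $p>\frac12$, and the threshold $\frac12$ cannot be lowered when $\lambda_1\lambda_4>0$.

\subsubsection{The low frequency behavior}
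Fix $C_0>1$. An \emph{annular bump} is a function $\psi$ such that $\widehat\psi$ lies in a fixed bounded set of smooth functions supported in $\{C_0^{-1}\le|\eta|\le C_0\}$.

\begin{theorem}[\textsf{Anisotropic Biest operator}]\label{biest}
Let $v_0,\dots,v_3$ be nonzero reals with $v_1\ne v_2$ and $v_0\ne v_3$. Let $K\subset\Z$ be finite, and let $\st:K\to\Z$ be nondecreasing with
\begin{equation}\label{stair}
\st(i)\ge i,\qquad \sum_{i\in K}2^{i-\st(i)}\le C .
\end{equation}
Let $\psi_i,\psi_j'$ be annular bumps and put $\xi_0=-\xi_1-\xi_2-\xi_3$. Then the trilinear multiplier with symbol
\[
\sum_{i\in K}\ \sum_{j\ge \st(i)}\widehat{\psi_i}\big(2^{-i}(v_1\xi_1+v_2\xi_2)\big)\,\widehat{\psi_j'}\big(2^{-j}(v_0\xi_0+v_3\xi_3)\big)
\]
is bounded whenever $\alpha_1+\alpha_2<\frac32$, uniformly in $K$ and $\st$.
\end{theorem}

For $\st(i)=3i$ this is the model operator of \cite[Section 5]{BBL}. The bounds obtained there require, among other conditions, $\alpha_1,\alpha_2<\frac34$ and $\alpha_1+\alpha_2<\frac54$.

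\begin{remark}[\textsf{What is not proved}]
We do not know whether the prototype satisfies bounds with $p\le\frac12$, and we do not treat $p_j=\infty$ or $\lambda_3=0$. The value $a=2$ remains open, because Lemma \ref{sublevel} is false for it. Under the odd convention, the substitution $t\mapsto t^{a}$ exchanges $a$ with $1/a$ and $f_1$ with $f_3$. So $a=\frac12$ is equivalent to $a=2$. The statement of \cite[Corollary 1.4]{BBL} formally includes $a=\frac12$, and we do not recover that case.
\end{remark}

\subsection{Outline of the main ideas and structure of the paper}
When $|t|$ is very small or very large, a linear change of variables writes the dual form as a pairing of two bilinear operators. One of them, $A$, acts at a long spatial scale and the other, $B$, at a much shorter one. Section \ref{sec:prelim} sets this up and separates low and high frequencies. Section \ref{sec:model} bounds $A$ and $B$ separately.

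\emph{Part I} treats the low frequencies, which lead to a triangular sum $\sum_{j\ge\st(i)}\int A_iB_j$. We split $A$ into forests. On a forest of complexity $N$, stopping times cut the scales into $N^{O(1)}$ blocks within which $A$ is almost constant. The Rademacher--Menshov decomposition of the blocks then costs only $N^\epsilon$. This replaces a fixed power loss in the energy estimate of \cite{BBL}, which is a main cause of the restriction to $\mathbf D$.

\emph{Part II} treats the pieces whose phase has size $2^m$. We show polynomial growth in $m$ at all exponents, and exponential decay when the four functions live on sets of comparable measure. For $p<1$ the new observation is that each interval of the exceptional set affects only $O(m)$ scales, and those scales can be estimated without cancellation.

\subsection{Background and earlier work}
The range $r>\frac23$ for the bilinear Hilbert transform is due to Lacey and Thiele \cite{LT}, and the Biest operator was bounded by Muscalu, Tao and Thiele \cite{MTT2}. Hu and Lie \cite{HL1,HL2} bounded the purely curved trilinear transform, down to $p>\frac12$. For the flat trilinear transform with slopes $1,2,3$, see the recent preprints \cite{OAI,H1}. Lie \cite{Li} has just treated the bilinear transform along quadratic hybrid curves. Remark 1.2 of \cite{BBL} reports that an AI check suggested wider ranges, but gives no statement or proof.

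We use no theorem of \cite{BBL}, but we borrow several of its ideas: the splitting into low and high frequencies, the recognition of an anisotropic Biest operator, the use of tiles of large area, and the plan of playing decay against polynomial growth. Reducing the single scale estimate to a maximally modulated bilinear average, and then to a sublevel set, goes back to \cite{BBLV,HL1}; see also \cite{CDR}. Lemma \ref{shifted} is a variant of the shifted estimate of Becker and Durcik \cite{BD}, and the localization in Proposition \ref{model} follows Benea and Muscalu \cite{BM}. Maximal and variational bounds for forests, with a small loss in the number of trees, appear in \cite{La,DTT,DOP} and originate in work of Bourgain \cite{Bo}.

\section{A preliminary discretization: the main components}\label{sec:prelim}

\subsection{Notation}
For an interval $I$ with center $c(I)$ put
\[
\chi_I(x)=\big(1+|x-c(I)|/|I|\big)^{-1},\qquad \chi_I(I')=\chi_I(c(I')),\qquad \av{g}{I}=|I|^{-1}\int|g|\chi_I^{10}.
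\]
The spectrum of a function is the support of its Fourier transform, and $\psi_r=r^{-1}\psi(\cdot/r)$ is the dilate of $\psi$ to scale $r$. We write $M$ for the Hardy--Littlewood maximal operator and $M_qg=(M|g|^q)^{1/q}$. Nonnegative numbers $x_I$, indexed by dyadic intervals, form a \emph{Carleson sequence} if $\sum_{I\subset J}x_I\lesssim|J|$ for all dyadic $J$. We fix an even $\widehat\varphi\in C_c^\infty([-2,2])$ equal to $1$ on $[-1,1]$, and set $\widehat{\psi^0}(\eta)=\widehat\varphi(\eta)-\widehat\varphi(2\eta)$.

\subsection{The scales $|t|\sim1$}
Fix $\mathsf B\ge2$ with $\mathsf B^a\ge2$, and an even $\rho\in C_c^\infty(\R\setminus\{0\})$ with $\sum_k\rho(\mathsf B^kt)=1$. Insert this partition in \eqref{def}. By Fatou's lemma it suffices to bound finite sums over $k$ uniformly. Let $k_0$ be a large constant, and write $x-\gamma_j(t)$ for the argument of $f_j$. The terms $|k|\le k_0$ are covered by the next lemma.

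\begin{lemma}\label{middle}
For compact $\mathcal T\subset\R\setminus\{0\}$, the operator $\int_{\mathcal T}\prod_j|f_j(x-\gamma_j(t))|\,dt$ is bounded whenever $p>\frac12$.
\end{lemma}

\begin{proof}
Each $\gamma_i'-\gamma_j'$, $i\neq j$, has finitely many zeros, all simple. Cover $\mathcal T$, up to these zeros, by Whitney intervals $\Delta$. There are boundedly many of each dyadic length, and $|\gamma_i'-\gamma_j'|\gtrsim|\Delta|$ on $\Delta$. Let $T_\Delta$ be the corresponding operator. It has norm $O(|\Delta|)$ at $\alpha=(0,0,0)$, $(1,0,0)$, $(0,1,0)$ and $(0,0,1)$.

If $|J|=|\Delta|$, a change of variables gives
\[
\int_JT_\Delta\lesssim|\Delta|^{-1}\|f_1\|_{L^1(J-\gamma_1(\Delta))}\|f_2\|_{L^1(J-\gamma_2(\Delta))}\|f_3\|_\infty .
\]
Use $\int_JT_\Delta^{1/2}\le(|J|\int_JT_\Delta)^{1/2}$ and sum over $J$ by Cauchy--Schwarz. This shows that $T_\Delta$ has norm $O(1)$ at $\alpha=(1,1,0)$, and likewise at its permutations. Since $T_\Delta$ is positive, H\"older's inequality gives the norm $O(|\Delta|^\delta)$, with $\delta>0$, at each interior point of the convex hull of these seven points. That is summable in $\Delta$.
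\end{proof}

\subsection{The two ends}
Consider either $k>k_0$ or $k<-k_0$. Then one of $|t|$ and $|t|^a$ is much larger than the other. Suppose that it is $|t|$. Otherwise interchange $t$ with $t^a$, $f_1$ with $f_3$, and $(\lambda_1,\lambda_2)$ with $(\lambda_4,\lambda_3)$ in what follows. Put
\[
u=t^a,\quad s=t-\frac{\lambda_3u}{\lambda_1-\lambda_2},\quad v_1=-\lambda_1,\quad v_2=-\lambda_2,\quad v_0=\frac{\lambda_1\lambda_3}{\lambda_1-\lambda_2},\quad v_3=v_0-\lambda_4 .
\]
Then $v_0,v_1,v_2\ne0$, $v_1\ne v_2$ and $v_0\ne v_3$. Moreover $v_3=0$ exactly when $\vec\lambda$ is collinear. Pair the $k$-th term with $f_0$ and replace $x$ by $x+v_0u$. The result is $\Lambda[\mu_k]$, where
\begin{gather*}
\Lambda[\mu]:=\iint f_0(y_0)f_1(y_1)f_2(y_2)f_3(y_3)\,d\mu(s,u)\,dx,\\
y_1=x+v_1s,\quad y_2=x+v_2s,\quad y_0=x+v_0u,\quad y_3=x+v_3u .
\end{gather*}
The measure $\mu_k$ is an image of the fixed measure $\rho(t)\,dt/t$, so it has total mass zero. It lives on $|s|\sim L_k$, $|u|\sim\ell_k$. Here $L_k$ and $\ell_k$ are decreasing geometric sequences with ratios at least $2$, and
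\[
\kappa_k:=\ell_k/L_k=\mathsf B^{-|a-1||k|}\ll1 .
\]
In the coordinates $(s/L_k,u/\ell_k)$, it is a sum of two measures with uniformly smooth densities, carried by graphs
\begin{equation}\label{graph}
\Gamma_k(s)=\pm|s|^\beta+O(\kappa_k),\qquad \pm s\in\mathcal J,\qquad \beta\in\{a,1/a\}.
\end{equation}
Here $\mathcal J\subset(0,\infty)$ is a fixed compact interval, and the error term is $O(\kappa_k)$ in every $C^n$ norm. Our hypothesis on $a$ says that $\beta\ne1,2$.

\subsection{Restricted type estimates}
Let $E_0,\dots,E_3$ be sets of finite positive measure. All arguments are invariant under a common dilation of $L_k$ and $\ell_k$, so we assume $|E_0|=1$. Put
\[
d_j=|E_j|,\qquad d^\alpha=d_1^{\alpha_1}d_2^{\alpha_2}d_3^{\alpha_3},\qquad D=2\prod_{j=1}^3\max(d_j,1/d_j).
\]
Note that $d^\alpha\ge D^{-1}$ for $\alpha\in[0,1]^3$. For a large constant $C_1$, the set
\[
E_0'=\{x\in E_0: M\one_{E_j}(x)\le C_1d_j\text{ for }j=1,2,3\}
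\]
has measure at least $\frac12$. \emph{From now on $|f_0|\le\one_{E_0'}$, and $|f_j|\le\one_{E_j}$ for $j=1,2,3$.} We write $X\lessapprox Y$ if $X\le C_\epsilon D^\epsilon Y$ for every $\epsilon>0$. Let
\[
\mathbf V'=\{(0,0,0),(0,0,1)\}\ \cup\ \{1\}\times\{0,\tfrac12\}\times\{0,\tfrac12,1\},\qquad \mathbf V=\mathbf V'\setminus\{(1,\tfrac12,1)\}.
\]
If $v_3=0$, we delete the points with $\alpha_1=\alpha_3=1$ from both sets.

\begin{proposition}\label{key}
For $\alpha\in\mathbf V$ we have $|\sum_k\Lambda[\mu_k]|\lessapprox d^\alpha$, uniformly over finite intervals of $k$.
\end{proposition}

\begin{proof}[Proof of Theorem \ref{main}]
The roles of $f_1$ and $f_2$ are symmetric. So the bound holds on the convex hull of $\mathbf V$ and its image under $\alpha_1\leftrightarrow\alpha_2$. At an interior point, perturb each $\alpha_j$ according to the sign of $\log d_j$; this removes the factor $D^\epsilon$. Multilinear Marcinkiewicz interpolation \cite[Chapter 3]{Th} then gives strong bounds in the interior.

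If $v_3\ne0$, the hull is $\{\alpha\in[0,1]^3:\alpha_1+\alpha_2\le\frac32,\ \sum\alpha_j\le2\}$. If $v_3=0$, its interior contains all $\alpha\in(0,1)^3$ with $\sum\alpha_j\le1$, and all those with $\alpha_1+\alpha_2<\frac32$ and $\alpha_3<\frac12$. The other end gives the same regions with $\alpha_1\leftrightarrow\alpha_3$. Intersect the two and apply Lemma \ref{middle}.
\end{proof}

A single scale needs no cancellation.

\begin{lemma}\label{positive}
Let $\ell\le L$ and $\varrho\ge1$. Let $\omega$ be the measure $ds/L$ on the graph of a function of sufficiently small slope, defined on an interval, with the graph contained in $\{|s|\le\varrho L,\ |u|\le\varrho\ell\}$. Put $L^{(1)}=L^{(2)}=L$ and $L^{(3)}=\ell$. For distinct $i,j\in\{1,2,3\}$ and $g\ge0$,
\begin{equation}\label{pos}
\iint\one_{E_0'}(y_0)\,g(y_i)\,\one_{E_j}(y_j)\,d\omega\,dx\lesssim\varrho\min(1,d_j)\int_{\dist(y,E_0')\le C\varrho L^{(i)}}g(y)\,dy .
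\end{equation}
Consequently $|\Lambda[\mu]|\lesssim\varrho\,d^\alpha$ whenever $|\mu|\le\omega$ and $\alpha\in\mathbf V$.
\end{lemma}

\begin{proof}
The map $(x,s)\mapsto(y_i,y_j)$ is injective, with Jacobian comparable to $1$. We have $|y_i-y_0|\lesssim\varrho L^{(i)}$ and $|y_i-y_j|\lesssim\varrho L$. So for fixed $y_i$, the point $y_j$ lies in an interval of length $C\varrho L$ that meets $E_0'$. On such an interval $E_j$ has density $O(\min(1,d_j))$. This proves \eqref{pos}. The last claim is trivial for $\alpha=0$. Otherwise some $\alpha_i$ equals $1$ and the other two sum to at most $1$, and we take $g=\one_{E_i}$.
\end{proof}

\subsection{The main components: statements}
Since $|\Gamma_k'|\sim1$, the rescaled Fourier transform of $\mu_k$ decays rapidly outside a cone $|\eta_1|\sim|\eta_2|$. Choose an annular bump $\psi^1$ such that $\widehat{\psi^1}=1$ on a large annulus, and set
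\[
\mu_{k,m}=\mu_k*\big(\psi^0_{2^{-m}L_k}\otimes\psi^1_{2^{-m}\ell_k}\big)\quad(m\ge1),\qquad \mu_k^{lo}=\mu_k-\sum_{m\ge1}\mu_{k,m}.
\]
Then $\widehat{\mu_k^{lo}}(\eta)=\mathfrak m_k(L_k\eta_1,\ell_k\eta_2)$, where the $\mathfrak m_k$ are uniformly Schwartz and $\mathfrak m_k(0)=0$. Write $\Lambda_{k,m}=\Lambda[\mu_{k,m}]$.

\begin{proposition}[\textsf{Low frequency and non-stationary}]\label{low}
For $\alpha\in\mathbf V$ we have $|\sum_k\Lambda[\mu_k^{lo}]|\lessapprox d^\alpha$.
\end{proposition}

\begin{proposition}[\textsf{High frequency: growth}]\label{growth}
For $\alpha\in\mathbf V$ we have $|\sum_k\Lambda_{k,m}|\lessapprox m^2d^\alpha$.
\end{proposition}

\begin{proposition}[\textsf{High frequency: decay}]\label{decay}
There is $\delta>0$ such that
\[
\sum_{k:\ \kappa_k\le2^{-m}}|\Lambda_{k,m}|\lesssim2^{-\delta m}D,\qquad \sum_{m:\ 2^{-m}<\kappa_k}|\Lambda_{k,m}|\lesssim\kappa_k^\delta D .
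\]
\end{proposition}

\begin{proof}[Proof of Proposition \ref{key}]
Choose $m_1\sim\log D$ with $2^{-\delta m_1}\le D^{-2}$. Only $O(\log D)$ indices have $\kappa_k>2^{-m_1}$, and Lemma \ref{positive} handles each of them. For the remaining $k$, apply Proposition \ref{low} to $\mu_k^{lo}$ and Proposition \ref{growth} to each $m\le m_1$. By Proposition \ref{decay}, the terms with $m>m_1$ contribute $O(D^{-1})$.
\end{proof}

\section{The shifted bilinear model}\label{sec:model}

For each dyadic $r$, choose an annular bump $\psi$ and shifts $|s|,|u|\lesssim2^mr$, where $m\ge0$. Define
\begin{align*}
A_r^s(x)&=\int f_1(x+v_1(s+s'))\,f_2(x+v_2(s+s'))\,\psi_r(s')\,ds',\\
B_r^u(x)&=\int f_0(x+v_0(u+u'))\,f_3(x+v_3(u+u'))\,\psi_r(u')\,du' .
\end{align*}
The bumps in $A$ and $B$ may differ. We also write $A_i$ and $B_i$ when $r=2^{-i}$. If $v_3\ne0$, everything said about $A$ applies to $B$, with $(f_3,f_0)$ in place of $(f_1,f_2)$.

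Fix a small constant $b>0$. For a sequence of functions $u=(u_i)$, let
\[
\|u\|_{[q]}=\sup\Big\|\sum_i\varepsilon_iu_i\Big\|_q ,
\]
where the supremum is over functions $\varepsilon_i$ with $|\varepsilon_i|\le1$ and spectrum in $[-b2^i,b2^i]$. By Khintchine's inequality, $\|(\sum|u_i|^2)^{1/2}\|_q\lesssim\|u\|_{[q]}$.

\subsection{Time-frequency terminology}
Put $z_1=v_2$, $z_2=-v_1$ and $z_*=z_1+z_2$. By a smooth partition of unity, write $f_j=\sum_{\xi\in br^{-1}\Z}f_{j,\xi}$, where $f_{j,\xi}$ has spectrum within $|z_j|b/r$ of $z_j\xi$. The pair $(f_{1,\xi},f_{2,\xi+e/r})$ contributes to $A_r^s$ only if $|e|\sim1$. There are finitely many such $e\in b\Z$, and we treat each separately.

Set $e_1=0$, $e_2=e$ and $e_*=ez_2/z_*$. These three numbers are $2g$-separated, where $g\in(0,1)$ does not depend on $b$. We take $b$ small compared with $g$.

A \emph{tile} is a pair $Q=(I,\xi)$ with $I$ dyadic and $\xi\in b|I|^{-1}\Z$. Let $N_0\ge100$ be a large multiple of $4$. For $j\in\{1,2,*\}$, a \emph{$j$-wave packet} on $Q$ is a function $\phi$ with $|\phi|\le\chi_I^{N_0}$ and spectrum within $\sqrt b/|I|$ of $z_j(\xi+e_j/|I|)$. Put
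\[
c_j(I,\xi)=\sup_\phi|I|^{-1}\Big|\int f_j\overline\phi\Big|,
\]
where $f_*$ is a test function. Multiplying $\phi$ by a polynomial does not change its spectrum. Hence Bessel's inequality gives
\begin{equation}\label{bessel}
\sum_\xi c_j(I,\xi)^2\lesssim|I|^{-1}\int|f_j|^2\chi_I^{N_0}.
\end{equation}

Let $(w_I)_{|I|=r}$ be a partition of unity by Schwartz functions adapted to $I$, with spectrum in $[-b/r,b/r]$. Let $A_Q$ be $w_I$ times the contribution of $(f_{1,\xi},f_{2,\xi+e/r})$ to $A_r^s$. Let $I^j$ be the dyadic interval of length $r$ containing $c(I)+v_js$ for $j=1,2$, and put $I^*=I$. Since $|f_{1,\xi}|\lesssim c_1(I^1,\xi)\chi_{I^1}^{-N_0}$, and similarly for $f_2$,
\begin{equation}\label{packet}
A_Q=C\,c_1(I^1,\xi)\,c_2(I^2,\xi)\,\phi_Q
\end{equation}
for some $*$-wave packet $\phi_Q$. The spectrum of $\phi_Q$ has radius $O(b)/|I|$, so \eqref{packet} survives multiplication by $\varepsilon_i$. For a set $\cQ$ of tiles, $A^\cQ$ is the sequence of sums of the $A_Q$, $Q\in\cQ$, at each scale. We may assume that $\cQ$ is finite.

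A \emph{tree} $T$ with top $(J_T,\zeta_T)$ is a set of tiles with $I\subset J_T$ and $|I||\xi-\zeta_T|\le1+\max|e_j|$. Here $J_T$ is dyadic. A tile of $T$ is \emph{$j$-lacunary} if $\big||I|(\xi-\zeta_T)+e_j\big|\ge g$. Every tile of $T$ is $j$-lacunary for at least two values of $j$. Define
\[
\size_j(\cQ)=\sup_{Q\in\cQ}c_j(Q)+\sup_{T\subset\cQ}\Big(|J_T|^{-1}\sum_{Q\in T,\ j\text{-lacunary}}|I|\,c_j(Q)^2\Big)^{1/2}.
\]

We quote the standard size and energy lemmas; see \cite[Lemmas 6.7 and 6.8]{MTT2} and \cite[Chapter 6]{MS}. Our parametrization of trees is that of \cite[Section 5]{DT}.

\begin{lemma}\label{standard}
Let $\cQ$ be a finite set of tiles.
\begin{itemize}
\item[(a)] We have $\size_j(\cQ)\lesssim\sup_{(I,\xi)\in\cQ}\av{f_j}{I}$.
\item[(b)] For $\sigma>0$, one can remove from $\cQ$ a family of disjoint trees so that the rest has $\size_j\le\sigma$ and, for every dyadic $J$,
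\[
\sum_T|J_T|\lesssim\sigma^{-2}\|f_j\|_2^2,\qquad \sum_{J_T\subset J}|J_T|\lesssim\sigma^{-2}|J|\av{|f_j|^2}{J}.
\]
If all tiles lie in a dyadic interval, the tops may be taken inside it.
\end{itemize}
\end{lemma}

The local bound in (b) is the usual Bessel inequality for the selected trees inside $J$, applied after dividing $f_j$ by a polynomial weight adapted to $J$.

\subsection{Size and energy with shifts}

\begin{lemma}\label{shifted}
At each scale let $I^j$ be a fixed translate of $I$, by $O(2^m)$ multiples of $|I|$. Put $S_j=\size_j\{(I^j,\xi):(I,\xi)\in\cQ\}$ and $\mathsf E_j=\|f_j\|_2$. If $0\le\vartheta_j<1$ and $\sum\vartheta_j=1$, then
\[
\mathcal L(\cQ):=\sum_{(I,\xi)\in\cQ}|I|\prod_jc_j(I^j,\xi)\lesssim(1+m)\prod_jS_j^{\vartheta_j}\mathsf E_j^{1-\vartheta_j}.
\]
If $J$ is dyadic, and all tiles have $|I|\le|J|$ and $I^j\subset3J$, one may take $\mathsf E_j^2=|J|\av{|f_j|^2}{J}$.
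\end{lemma}

\begin{proof}
Normalize $\mathsf E_j=1$. Apply Lemma \ref{standard}(b) successively, with $\sigma=2^{-n-1}$, to each of the three unshifted families $\{(I^j,\xi)\}$. The tiles removed at stage $n$ have sizes at most $\sigma_j=\min(S_j,2^{-n})$. They form sets $T$ such that, for some $j$, the family $\{(I^j,\xi):(I,\xi)\in T\}$ is a tree. Moreover $\sum|J_T|\lesssim4^n$.

The tiles of $T$ with $C2^m|I|\le|J_T|$ have all three intervals in $3J_T$. In each coordinate they therefore form at most three trees with frequency $\zeta_T$. Cauchy--Schwarz in two lacunary coordinates bounds their contribution by $C|J_T|\prod\sigma_j$. Each of the remaining $O(1+m)$ scales trivially obeys the same bound. Finally, if $S\le S'$ are the two smallest sizes, then
\[
\sum_n4^n\prod_j\min(S_j,2^{-n})\lesssim S\big(1+\log(S'/S)\big)\lesssim\prod_jS_j^{\vartheta_j}.\qedhere
\]
\end{proof}

Take $\vartheta=(\frac12,\frac12,0)$ and dualize. For arbitrary $*$-wave packets $\phi_Q$ we get
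\begin{equation}\label{L2}
\Big\|\sum_{\cQ}c_1(I^1,\xi)c_2(I^2,\xi)\phi_Q\Big\|_2\lesssim(1+m)\big(S_1S_2\|f_1\|_2\|f_2\|_2\big)^{1/2}.
\end{equation}

\begin{proposition}\label{model}
Let $\gamma_1,\gamma_2>0$ with $1/q=\gamma_1+\gamma_2<1$. Let $\theta>\max(\gamma_1,\frac12)$ satisfy $\theta+\max(\gamma_2,\frac12)+\max(\frac1{q'},\frac12)<2$. Suppose that $\av{\one_{E_1}}{I'}\le d$ for every tile of $\cQ$ and every dyadic $I'\supset I^1$. Then
\[
\|A^\cQ\|_{[q]}\lesssim(1+m)\,d^{\theta-\gamma_1}d_1^{\gamma_1}d_2^{\gamma_2}.
\]
\end{proposition}

\begin{proof}
Let $|f_*|\le\one_{E_*}$ and $\gamma_*=1/q'$. Choose $\theta_j>\max(\gamma_j,\frac12)$ with $\theta_1=\theta$ and $\sum\theta_j=2$. Sort the tiles by the dyadic values $s_j\lesssim1$ of $\sup_{I'\supset I^j}\av{\one_{E_j}}{I'}$. Thus $s_1\lesssim d$.

Fix a class, and choose $i$ minimizing $|E_i|/s_i$. Each $I^i$ lies in a maximal dyadic $J$ with $\av{\one_{E_i}}{J}\ge s_i/2$, and these intervals satisfy $\sum|J|\lesssim|E_i|/s_i$. Fix one of them.

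If $C2^m|I|\le|J|$, then every $I^j$ lies in $3J$, and so $\av{\one_{E_j}}{J}\lesssim s_j$. Lemmas \ref{standard}(a) and \ref{shifted}, with $\vartheta_j=2\theta_j-1$, bound the contribution of these tiles to $\mathcal L$ by $C(1+m)|J|\prod s_j^{\theta_j}$.

For each of the other $O(1+m)$ scales and each $I$, \eqref{bessel} gives $\sum_\xi c_1c_2c_*\lesssim s_1(s_2s_*)^{1/2}$, together with its permutations. Their geometric mean with weights $\vartheta_j$ is $\prod s_j^{\theta_j}$. Altogether
\[
\mathcal L(\cQ)\lesssim(1+m)\sum_{s_1,s_2,s_*}\prod_js_j^{\theta_j-\gamma_j}|E_j|^{\gamma_j}\lesssim(1+m)\,d^{\theta-\gamma_1}\prod_j|E_j|^{\gamma_j}.
\]
By \eqref{packet}, this is the required bound with $L^{q,\infty}$ in place of $L^q$. Apply it with $\gamma_2$ slightly increased and slightly decreased to obtain $L^q$.
\end{proof}

\subsection{Good and bad tiles}
Fix $\alpha\in\mathbf V'$ and a small $\epsilon>0$, and take $N_0\ge100/\epsilon$. For $j\in\{1,3\}$, let $\mathcal S_j$ be the family of maximal dyadic intervals $S$ with $\av{\one_{E_j}}{S}>C_2D^\epsilon d_j$. If $C_2$ is large, the definition of $E_0'$ gives
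\begin{equation}\label{whitney}
\sum_{S\in\mathcal S_j}|S|\lesssim1,\qquad \av{\one_{E_j}}{S}\lesssim D^\epsilon d_j,\qquad \dist(S,E_0')\ge D^\epsilon|S| .
\end{equation}
If $\alpha_1=1$, a tile of $A$ is \emph{bad} when $I^1$ lies in a member of $\mathcal S_1$. If $\alpha_1=\alpha_3=1$, a tile of $B$ is \emph{bad} when its interval for $f_3$ lies in a member of $\mathcal S_3$. All other tiles are \emph{good}. If $v_3=0$, we do not decompose $B$, and we put $B^{good}=B$.

\begin{corollary}\label{pairing}
For all $1<q<\infty$ and all $\cQ$, we have $\|A^\cQ\|_{[q]}+\|B\|_{[q]}\lesssim(1+m)D$. Moreover there is $q\in(1,\infty)$, equal to $2$ if $\alpha_1=1$, such that for every set $\cQ$ of good tiles
\[
\|A^\cQ\|_{[q]}\lesssim(1+m)D^{C\epsilon}d_1^{\alpha_1}d_2^{\alpha_2},\qquad \|B^{good}\|_{[q']}\lesssim(1+m)D^{C\epsilon}d_3^{\alpha_3}.
\]
\end{corollary}

\begin{proof}
Proposition \ref{model}, with $d\sim1$ and $\theta=(1+\gamma_1)/2$, gives
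\begin{equation}\label{banach}
\|A^\cQ\|_{[q]}\lesssim(1+m)d_1^{\gamma_1}d_2^{\gamma_2},\qquad \|B\|_{[q]}\lesssim(1+m)d_3^{\gamma}\quad(0<\gamma<1/q).
\end{equation}
If $v_3=0$, then $B_i$ is $f_3$ times a shifted Littlewood--Paley piece of $f_0$. The second bound then follows from H\"older's inequality and the shifted square function estimate. That estimate says that shifts of size $O(2^m)$ cost a factor $O(1+m)$ on $L^r$ for $1<r<\infty$; see \cite[Chapter 4]{MS}.

The bounds \eqref{banach} prove the first claim, and also the second when $\alpha_1=0$ (take $1/q=2\epsilon$). Suppose $\alpha_1=1$. For $A$, use Proposition \ref{model} with $q=2$, $\theta=1-\epsilon$, $d=C_2D^\epsilon d_1$ and $\gamma_2$ within $\epsilon$ of $\alpha_2$. Treat $B$ in the same way if $\alpha_3=1$, and by \eqref{banach} if $\alpha_3\le\frac12$.
\end{proof}

\part{The anisotropic Biest operator and the low frequency component}

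\section{Proof of Theorem \ref{biest}}\label{sec:biest}

In this section $A_i$ and $B_j$ are unshifted, and $v_3=0$ is allowed. We may assume that only finitely many $B_j$ are nonzero. For $\st$ as in Theorem \ref{biest}, put
\[
\Lambda_\st=\sum_{i\in K}\sum_{j\ge\st(i)}\int A_iB_j .
\]

\begin{proposition}\label{triangular}
For $\alpha\in\mathbf V'$ we have $|\Lambda_\st|\lessapprox d^\alpha$.
\end{proposition}

Theorem \ref{biest} follows by the interpolation used for Theorem \ref{main}.

\subsection{Two lemmas}
For $\omega\in\R$, let $B_j^\omega$ be a smooth frequency projection of $B_j$. Its multiplier equals $1$ within $\sqrt b\,2^j$ of $-\omega$ and is supported within $2\sqrt b\,2^j$ of $-\omega$.

\begin{lemma}\label{carleson}
For all $\omega$, $I$ and $n\ge1$,
\[
\sum_{2^{-j}\le|I|}\int|B_j^\omega|\chi_I^{2n}\lesssim_n\|f_0\chi_I^n\|_2\|f_3\chi_I^n\|_2 .
\]
\end{lemma}

\begin{proof}
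Let $(\zeta_0,\zeta_3)$ solve $\zeta_0+\zeta_3=-\omega$ and $v_0\zeta_0+v_3\zeta_3=0$. The frequencies contributing to $B_j^\omega$ satisfy $|\xi_0+\xi_3+\omega|\le2\sqrt b\,2^j$ and $|v_0\xi_0+v_3\xi_3|\sim2^j$. Hence $|\xi_0-\zeta_0|\sim|\xi_3-\zeta_3|\sim2^j$. We may thus replace $f_0$ and $f_3$ by Littlewood--Paley pieces $\Delta_jf_0$ and $\Delta_jf_3$, centered at $\zeta_0$ and $\zeta_3$. Now use Cauchy--Schwarz and the standard bound $\sum_{2^{-j}\le|I|}\|\chi_I^n\Delta_jf\|_2^2\lesssim\|\chi_I^nf\|_2^2$.
\end{proof}

The next lemma allows sharp cutoffs at stopping times.

\begin{lemma}[\textsf{Block square function}]\label{blocks}
Let $N\ge2$ and $\mathsf M\le N^{200}$. For $0\le\nu\le\mathsf M+1$ and $i\in K$, let $F_{\nu,i}$ be a union of dyadic intervals of length $2^{-i}$. Assume that $F_{\nu,i}$ increases in $i$ and decreases in $\nu$, that $F_{0,i}=\R$ and $F_{\mathsf M+1,i}=\emptyset$, and that $|F_{1,i}|\lesssim N^{200}$. Then for $1<q<\infty$,
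\[
\Big\|\Big(\sum_\nu\Big|\sum_i\one_{F_{\nu,i}\setminus F_{\nu+1,i}}u_i\Big|^2\Big)^{1/2}\Big\|_q\lesssim_\epsilon N^\epsilon\|u\|_{[q]}+N^{-20}\|u\|_{[2q]} .
\]
\end{lemma}

\begin{proof}
Let $\phi\ge0$ be a Schwartz function of integral $1$ with spectrum in $[-b,b]$. Put $m_{\nu,i}=\one_{F_{\nu,i}\setminus F_{\nu+1,i}}$, $\tilde m_{\nu,i}=\phi_{2^{-i}}*m_{\nu,i}$ and $e_{\nu,i}=m_{\nu,i}-\tilde m_{\nu,i}$. For any signs, $\sum_\nu\pm\tilde m_{\nu,i}$ is an admissible multiplier $\varepsilon_i$. By Khintchine's inequality, the square function formed with $\tilde m$ has norm $O(\|u\|_{[q]})$.

Since $\sum_\nu|e_{\nu,i}|\le2$, Cauchy--Schwarz gives
\[
\sum_\nu\Big|\sum_ie_{\nu,i}u_i\Big|^2\le4\Theta\sum_i|u_i|^2,\qquad \Theta=\max_\nu\Theta_\nu,\quad \Theta_\nu=\sum_i|\one_{F_{\nu,i}}-\phi_{2^{-i}}*\one_{F_{\nu,i}}| .
\]
For $1\le\nu\le\mathsf M$ there are disjoint dyadic intervals $S$, of total length $O(N^{200})$, such that $F_{\nu,i}$ is the union of those with $|S|\ge2^{-i}$. Therefore $\Theta_\nu\lesssim\sum_S\theta_S$, where
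\[
\theta_S(x)=\sum_{2^{-i}\le|S|}\big(1+2^i\dist(x,\partial S)\big)^{-10}\lesssim\log\Big(2+\frac{|S|}{\dist(x,\partial S)}\Big)\chi_S^{10}(x).
\]
For every $r>1$ we have $\int\theta_Sh\lesssim_r|S|\inf_SM_rh$. By duality, $\|\Theta_\nu\|_n\lesssim_nN^{200/n}$ for each $1<n<\infty$, and so $\|\Theta\|_n\lesssim_nN^{400/n}$.

The set $\{\Theta\le N^{2\epsilon}\}$ contributes $O(N^\epsilon\|u\|_{[q]})$. Taking $n$ large gives $\|\Theta^{1/2}\one_{\Theta>N^{2\epsilon}}\|_{2q}\lesssim N^{-20}$, and H\"older's inequality finishes the proof.
\end{proof}

\subsection{Proof of Proposition \ref{triangular}}

\emph{Step 1: bad tiles.} Let $Q=(I,\xi)$ be a bad tile of $A$, with $I\subset S\in\mathcal S_1$ and $|I|=2^{-i}$. Let $\omega$ be its central frequency. For $j\ge i$ we have $\int A_QB_j=\int A_QB_j^\omega$. By Lemma \ref{carleson} and \eqref{whitney},
\[
\sum_{j\ge i}\Big|\int A_QB_j\Big|+\int_{E_0'}|A_Q|\lesssim c_1(Q)c_2(Q)\,|I|\,\big(D^\epsilon|S|/|I|\big)^{1-N_0/2}.
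\]
Sum over $\xi$ by \eqref{bessel}, and then over $I$ and $S$. We get
\begin{equation}\label{badA}
\sum_{Q\text{ bad}}\Big(\sum_{2^{-j}\le|I|}\Big|\int A_QB_j\Big|+\int_{E_0'}|A_Q|\Big)\lesssim D^{-1}.
\end{equation}
So we may discard the bad tiles of $A$.

For the bad tiles of $B$ over an interval $I\subset S\in\mathcal S_3$, \eqref{bessel} gives $\sum_\xi c_3c_0\lesssim(D^\epsilon|S|/|I|)^{1-N_0/2}$. Hence $\sum_{Q\text{ bad}}|B_Q|\lesssim D^{-1}\sum_S\chi_S^{10}$, which has $L^2$ norm $O(D^{-1})$. So the bound for $B^{good}$ in Corollary \ref{pairing} holds for all of $B$.

\smallskip
\emph{Step 2: forests.} Apply Lemma \ref{standard}(b) to $f_1$ and $f_2$ with $\sigma=2^{-n-1}$, for $n=0,1,\dots$ in turn. This splits the good tiles with $c_1c_2\neq0$ into sets $\cQ_n$ on which both sizes are $O(2^{-n})$. Each $\cQ_n$ is a disjoint union of trees with
\begin{equation}\label{forest}
\sum_T|J_T|\lesssim4^nD,\qquad \sum_{J_T\subset J}|J_T|\lesssim4^n|J| .
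\end{equation}
Put $N=2^nD$, and let $\Lambda_\st^n$ be the form with $A$ replaced by $A^{\cQ_n}$. We claim that for every $1<q<\infty$
\begin{equation}\label{claim}
|\Lambda_\st^n|\lesssim N^{3\epsilon}\|A^{\cQ_n}\|_{[q]}\|B\|_{[q']}+N^{-8}.
\end{equation}
Granting this, use Corollary \ref{pairing} for the $O(\log D)$ values of $n$ with $2^n\le D^{10}$. For the other $n$, take $q=2$ and note that $\|A^{\cQ_n}\|_{[2]}\lesssim2^{-n}D$ by \eqref{L2}. The sum over $n$ is $O(D^{C\epsilon}d^\alpha)$, as required.

It remains to prove \eqref{claim}. We now write $A$ for $A^{\cQ_n}$.

\smallskip
\emph{Step 3: variation on a tree.} For a tree $T$, put $\omega_T=z_*\zeta_T$ and
\[
h_i^T=e^{-\mathrm i\omega_Tx}\sum_{Q\in T,\ |I|=2^{-i}}A_Q,\qquad \tilde h_i^T=\sum_{Q\in T,\ |I|=2^{-i}}c_1c_2\chi_I^{20}.
\]
Bernstein's inequality gives $|h_i^T|+2^{-i}|(h_i^T)'|\lesssim\tilde h_i^T$. Let $\cV_T(x)$ be the $3$-variation of the partial sums of $\sum_ih_i^T(x)$, plus $\|\tilde h_i^T(x)\|_{\ell^2_i}$. Then
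\begin{equation}\label{VT}
\|\cV_T\|_3\lesssim|J_T|^{1/3},\qquad \cV_T\lesssim\chi_{J_T}^{10}\quad\text{off }3J_T .
\end{equation}

The second bound comes from summing the tails. For the first, recall that $c_1,c_2\lesssim1$ and that every tile is $1$- or $2$-lacunary. By Lemma \ref{standard}(a), $|I|c_1^2c_2^2$ is a Carleson sequence on $T$. On the tiles that are not $*$-lacunary, $|I|c_1c_2$ is also Carleson. The John--Nirenberg inequality then controls the $\ell^2$ term, and the variation coming from the latter tiles.

For the $*$-lacunary tiles, $h_i^T$ has spectrum in $\{|\zeta|\sim2^i\}$. Split the indices $i$ into $O(1)$ progressions. The partial sums become $\varphi_{c2^{-i}}*h$, where $\|h\|_3\lesssim|J_T|^{1/3}$ by Littlewood--Paley theory. L\'epingle's inequality for convolutions \cite{Bo,JSW} bounds the $L^3$ norm of their $3$-variation by $C\|h\|_3$. This proves \eqref{VT}.

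Put $\cV=\sum_T\cV_T$. By \eqref{VT}, $\int\cV_Th\lesssim|J_T|\inf_{J_T}M_{3/2}h$. Duality and \eqref{forest} give
\begin{equation}\label{V}
\|\cV\|_2\lesssim\Big\|\sum_T\one_{J_T}\Big\|_2\lesssim N^2 .
\end{equation}

\smallskip
\emph{Step 4: stopping times.} For $i'\in K$, a dyadic $I$ of length $2^{-i'}$, and $i_0\le i'$, put
\[
H=\sum_{i_0<i\le i'}h_i^T,\qquad \rho_T(I,i_0)=\sup_I\big(|H|+|I||H'|\big).
\]
For every $x\in I$,
\begin{equation}\label{osc}
\rho_T(I,i_0)\lesssim|H(x)|+\sum_{i\le i'}2^{i-i'}\tilde h_i^T(x)\lesssim\cV_T(x).
\end{equation}
Set $\eta=N^{-30}$, $\mathsf M=\lfloor N^{150}\rfloor$ and $\tau_0=-\infty$. Let $I_i(x)$ be the dyadic interval of length $2^{-i}$ containing $x$. For $0\le\nu<\mathsf M$, let $\tau_{\nu+1}(x)$ be the least $i\in K$ with
\[
i>\tau_\nu(x)\qquad\text{and}\qquad\max_T\rho_T\big(I_i(x),\tau_\nu(x)\big)>\eta .
\]
Put $\tau_{\nu+1}(x)=\infty$ if there is no such $i$, and put $\tau_{\mathsf M+1}=\infty$. Each set $\{\tau_\nu\le i\}$ is a union of dyadic intervals of length $2^{-i}$.

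The first inequality in \eqref{osc} shows that $\tau_\nu(x)<\infty$ implies $\nu\eta^3\lesssim\sum_T\cV_T(x)^3\le\cV(x)^3$. With $Z=\{\tau_{\mathsf M}<\infty\}$, \eqref{V} therefore gives
\begin{equation}\label{Z}
|\{\tau_1<\infty\}|\lesssim N^{64},\qquad \int_Z\cV\lesssim N^{-16}.
\end{equation}

For $i\in K$, let $\tilde B_i$ be the sum of the $B_j$ over $\st(i)\le j<\st(i^+)$. Here $i^+$ is the successor of $i$ in $K$, and the upper restriction is dropped for the last $i$. Then $\Lambda_\st^n=\sum_{i\le i'}\int A_i\tilde B_{i'}$ and $\|\tilde B\|_{[q]}\le\|B\|_{[q]}$. Define pointwise
\[
A_{(\nu)}=\sum_{\tau_\nu<i\le\tau_{\nu+1}}A_i,\qquad B_{(\nu)}=\sum_{\tau_\nu\le i<\tau_{\nu+1}}\tilde B_i .
\]
Let $\tau(x,i')$ be the last stopping time $\tau_\nu(x)\le i'$. Then
\begin{equation}\label{split}
\sum_{i\le i'}A_i\tilde B_{i'}=\sum_{0\le\nu<\nu'\le\mathsf M}A_{(\nu)}B_{(\nu')}+\sum_{i'}\tilde B_{i'}\sum_{\tau(x,i')<i\le i'}A_i .
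\end{equation}

\smallskip
\emph{Step 5: distinct blocks.} Each pair $\nu<\nu'$ is separated by the two halves of a unique dyadic interval of integers. So the first sum in \eqref{split} splits into $O(\log N)$ generations. Each generation is a sum, over disjoint dyadic intervals, of the sum of $A_{(\nu)}$ on the left half times the sum of $B_{(\nu)}$ on the right half.

Apply Cauchy--Schwarz, H\"older and Lemma \ref{blocks} to each generation. For $A$ use the sets $\{\tau_\nu<i\}$, and for $B$ the sets $\{\tau_\nu\le i\}$, with $\nu$ running through the relevant endpoints. All the norms $\|\cdot\|_{[r]}$ that occur are $O(D)$ by Corollary \ref{pairing}. So this sum obeys \eqref{claim}.

\smallskip
\emph{Step 6: the remainder.} Fix $T$ and a dyadic $I$ of length $2^{-i'}$. The time $\tau(x,i')$ is constant on $I$. So on $I$, the contribution of $T$ to the inner sum in \eqref{split} is $e^{\mathrm i\omega_Tx}H$, with $H$ as in Step 4. Write $\rho_T(I)$ for the corresponding value of $\rho_T$. By construction $\rho_T(I)\le\eta$ unless $I\subset Z$. With \eqref{osc}, this gives
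\[
\sup_{I\ni x}\rho_T(I)\lesssim\min(\eta,\cV_T(x))+\one_Z(x)\cV_T(x).
\]

The function $e^{\mathrm i\omega_Tx}(B_j-B_j^{\omega_T})$ is bounded, and its spectrum avoids $(-\sqrt b\,2^j,\sqrt b\,2^j)$. It therefore has a primitive of size $O(2^{-j})$. Integrating by parts on $I$,
\[
\Big|\int_I\tilde B_{i'}e^{\mathrm i\omega_Tx}H\Big|\lesssim\rho_T(I)\,x_I,\qquad x_I:=2^{-\st(i')}+\sum_{\st(i')\le j<\st(i'^+)}\int_I|B_j^{\omega_T}| .
\]
By \eqref{stair} and Lemma \ref{carleson}, $(x_I)$ is a Carleson sequence. Carleson's lemma gives $\sum_I\rho_T(I)x_I\lesssim\int\sup_{I\ni x}\rho_T(I)\,dx$. By \eqref{VT}, \eqref{forest} and \eqref{Z}, the integral of the remainder is at most a constant times
\[
\sum_T\eta^{1/2}\int\cV_T^{1/2}+\int_Z\cV\lesssim N^{-13}.
\]
This proves \eqref{claim}.\qed

\section{Treatment of the low frequency component}

\begin{proof}[Proof of Proposition \ref{low}]
Multiply $\mathfrak m_k$ by the partition of unity
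\[
1=\sum_{n\in\Z}\Big[\widehat{\psi^0}(2^{-n}\eta_1)\widehat\varphi(2^{-n}\eta_2)+\widehat\varphi(2^{1-n}\eta_1)\widehat{\psi^0}(2^{-n}\eta_2)\Big].
\]
Since $\mathfrak m_k$ is Schwartz and vanishes at $0$, each piece is $2^{-|n|}$ times a uniformly smooth function of $2^{-n}\eta$. Replacing $(L_k,\ell_k)$ by $2^{-n}(L_k,\ell_k)$ does not change $\kappa_k$. So it suffices to treat symbols $\sum_k\theta_k(L_k\eta_1,\ell_k\eta_2)$, with $\theta_k$ uniformly smooth and supported in $[-2,2]^2$. In addition $\theta_k$ is supported either (a) in $|\eta_1|\ge\frac12$ or (b) in $|\eta_2|\ge\frac12$.

Suppose first that both hold, and that the ratios $\ell_k/L_k$ are small and have bounded sum. A Fourier series reduces the form to $\sum_k\int A_{i(k)}B_{j(k)}$, where $2^{-i(k)}\sim L_k$ and $2^{-j(k)}\sim\ell_k$. This equals $\Lambda_\st-\Lambda_{\st+1}$ with $\st(i(k))=j(k)$, so Proposition \ref{triangular} applies. We call such symbols \emph{doubly annular}.

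\smallskip
\emph{Case (a).} Write $\theta_k=\theta_k(\eta_1,0)\widehat\varphi(\eta_2)+\theta_k'$, so that $\theta_k'(\eta_1,0)=0$. Extend $\ell_k$ geometrically to all $k\in\Z$. In the first term use
\[
\widehat\varphi(\ell_k\eta_2)=1-\sum_{k'>k}\big[\widehat\varphi(\ell_{k'}\eta_2)-\widehat\varphi(\ell_{k'-1}\eta_2)\big].
\]
The sum over $k'$ produces a form $\Lambda_\st$. The constant $1$ produces $\int f_0f_3\sum_iA_i$. By Lebesgue's differentiation theorem, $|f_0f_3|\lesssim\min(1,d_3)\one_{E_0'}$ almost everywhere. So this term is $\lessapprox d^\alpha$ by Corollary \ref{pairing} and \eqref{badA}.

Choose $n_k$ with $2^{n_k}\sim\kappa_k^{-1/2}$, and write
\[
\theta_k'=\sum_{-1\le n<n_k}\theta_k'\,\widehat{\psi^0}(2^n\eta_2)+\theta_k'\,\widehat\varphi(2^{n_k}\eta_2).
\]
For each fixed $n$ we get $2^{-n}$ times a doubly annular symbol, with ratios $2^n\kappa_k\lesssim\kappa_k^{1/2}$. Put $\ell'=2^{n_k}\ell_k\le L_k$. The last term has a kernel bounded by
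\[
C\kappa_k^{1/2}(L_k\ell')^{-1}\big(1+|s|/L_k+|u|/\ell'\big)^{-10}.
\]
Apply Lemma \ref{positive} on horizontal segments. This term contributes $O(\kappa_k^{1/2}d^\alpha)$, which is summable in $k$.

\smallskip
\emph{Case (b).} Write $\theta_k=\widehat\varphi(\eta_1)\theta_k(0,\eta_2)+\theta_k'$. In the first term use
\[
\widehat\varphi(L_k\eta_1)=\sum_{k'\le k}\big[\widehat\varphi(L_{k'}\eta_1)-\widehat\varphi(L_{k'-1}\eta_1)\big].
\]
This gives a limit of forms $\Lambda_\st$, where $\st(i(k'))=j(\max(k',k_{\min}))$ and $k_{\min}$ is the first index in the sum. Condition \eqref{stair} holds uniformly. Finally $\theta_k'=\sum_{n\ge-1}\theta_k'\widehat{\psi^0}(2^n\eta_1)$, and the $n$-th term is $2^{-n}$ times a doubly annular symbol with ratios $2^{-n}\kappa_k$.
\end{proof}

\part{The high frequency component}

Let $r$ and $r'$ be the largest dyadic numbers not exceeding $2^{-m}L_k$ and $2^{-m}\ell_k$, respectively. Then
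\begin{equation}\label{hi}
\Lambda_{k,m}=\iint A_r^s(x)B_{r'}^u(x)\,dx\,d\mu_k(s,u).
\end{equation}

\section{Polynomial growth}

\begin{proof}[Proof of Proposition \ref{growth}]
In \eqref{hi} write $AB=A^{good}B^{good}+A^{bad}B+A^{good}B^{bad}$. All the $\mu_k$ are images of one measure $\rho(t)\,dt/t$. For fixed $t$, the shifts satisfy $|s|\lesssim2^mr$ and $|u|\lesssim2^mr'$. Cauchy--Schwarz in $k$, H\"older's inequality and Corollary \ref{pairing} bound the first term by $Cm^2D^{C\epsilon}d^\alpha$.

Badness depends only on the spatial interval. So $A^{bad}=A_r^s\sum_{I\text{ bad}}w_I$, and $|A^{good}|\lesssim|A_r^s|$. For $S\in\mathcal S_1$ put
\[
\beta_{S,r}=\sum_{I'\subset S,\ |I'|=r}\chi_{I'}^{20}.
\]
For every $s'$,
\[
\sum_{I\text{ bad}}|w_I(x)|\lesssim(1+|s'|/r)^{20}\sum_S\beta_{S,r}\big(x+v_1(s+s')\big).
\]
Now put absolute values inside the integrals defining $A_r^s$ and $B^u_{r'}$. Fix the normalized variables $s'/r$ and $u'/r'$, and let $\varrho=C(1+|s'|/r+|u'|/r')$. The kernels decay faster than any power of $\varrho$, so polynomial losses in $\varrho$ are harmless.

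Apply \eqref{pos} to the translate of $|\mu_k|$ by $(s',u')$, with $i=1$ and $j=2$ or $3$. This bounds the $A^{bad}B$ term by
\[
C\varrho^C\min(1,d_2,d_3)\sum_{S\in\mathcal S_1}\ \sum_{k:\ r\le|S|}\ \int_{\dist(y,E_0')\le C\varrho2^mr}\one_{E_1}\beta_{S,r}.
\]
We always have $\beta_{S,r}\lesssim\chi_S^{10}$. We use this for the $O(m+\log\varrho)$ values of $k$ with $C\varrho2^mr\ge|S|/2$. For the other $k$, the domain of integration avoids $2S$ by \eqref{whitney}. There $\beta_{S,r}\lesssim(r/|S|)\chi_S^{10}$, which is summable in $k$. Also $\sum_S\int\one_{E_1}\chi_S^{10}\lesssim D^\epsilon d_1$ by \eqref{whitney}. Hence this term is $O(mD^\epsilon d_1\min(1,d_2,d_3))$. That suffices, because the term occurs only when $\alpha_1=1$, and then $\alpha_2+\alpha_3\le1$.

The term $A^{good}B^{bad}$ occurs only for $\alpha=(1,0,1)$. The same argument with $i=3$, $j=1$ and $r'$ in place of $r$ bounds it by $CmD^\epsilon d_3d_1$.
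\end{proof}

\section{The single scale estimate}

In this section $L_k=1$ and $\ell_k=\kappa$. Let $u=\kappa\Gamma(s)$, with $\Gamma$ as in \eqref{graph}, and let $\rho$ be a smooth density on $\mathcal J$. The case $-s\in\mathcal J$ follows by reflection. Partition $\R$ into intervals $J$ of equal length, comparable to $\kappa$, and put $R=\min(2^m,1/\kappa)$.

\begin{proposition}\label{smoothing}
Let $|I|\sim1$, and let $|w|\lesssim\chi_I^{100}$ have spectrum in $[-1,1]$. Let $g_0,\dots,g_3\in L^2\cap L^\infty$. Suppose that $g_1$ and $g_2$ have spectrum in $\{|\xi|\lesssim2^m\}$, and that $g_3$ has spectrum in $\{|\xi|\sim2^m/\kappa\}$. Put $\tau_J^2=\av{|g_0|^2}{J}\av{|g_3|^2}{J}$. Then, for some $\delta>0$,
\[
\Big|\iint w(x)\prod_{j=0}^3g_j(y_j)\,\rho(s)\,ds\,dx\Big|\lesssim R^{-\delta}\|g_1\|_\infty\av{|g_2|^2}{I}^{1/2}\Big(\sum_J|J|\chi_I^{10}(J)\tau_J^2\Big)^{1/2}.
\]
The same holds with $g_1$ and $g_2$ interchanged.
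\end{proposition}

The hypothesis $\beta\ne1,2$ enters only through the following lemma.

\begin{lemma}[\textsf{Sublevel set}]\label{sublevel}
Let $c=\beta-1\notin\{0,1\}$, and let $\vartheta$ be real and measurable with $|\vartheta|\sim1$. Put
\[
\Phi=\vartheta(x)s^c-\vartheta(x-v_2p)(s+p)^c-\vartheta(x-v_1q)(s+q)^c+\vartheta(x-v_2p-v_1q)(s+p+q)^c .
\]
Let $x$ range over a bounded interval, and let $s$, $s+p$, $s+q$, $s+p+q$ range over a compact subinterval of $(0,\infty)$. Then for $0<\mu<1$,
\[
\big|\{(x,s,p,q):|\Phi|\le\mu^6\}\big|\lesssim\mu^{1/4}.
\]
\end{lemma}

\begin{proof}
We may assume that $\mu$ is small. Write $\Phi=\sum_{i=0}^3\vartheta_i(s+w_i)^c$, where $w=(0,p,q,p+q)$. The coefficients $\vartheta_i$ do not depend on $s$. Put $V_i=1/(s+w_i)$. Differentiating in $s$,
\[
\frac{\Phi''}{c(c-1)}-(V_2+V_3)\frac{\Phi'}c+V_2V_3\Phi=\sum_i\vartheta_i(s+w_i)^c(V_i-V_2)(V_i-V_3)=qV_2V_3\Psi,
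\]
where
\[
\Psi=\vartheta_0s^{c-2}(p+q)+\vartheta_1(s+p)^{c-2}(q-p).
\]
Neither $\vartheta_0$ nor $\vartheta_1$ depends on $q$. So $\Psi$ is affine in $q$, and $|\Psi|\sim|p|$ at $q=p$. If $|p|\ge\mu^{1/4}$, the set of admissible $q$ with $|\Psi|\le\mu^{3/4}$ therefore has measure $O(\mu^{1/2})$. Outside a set of measure $O(\mu^{1/4})$ we thus have $|q\Psi|\ge\mu$. At such points, $|\Phi|\le\mu^6$ forces $|\Phi'|+|\Phi''|\gtrsim\mu$.

Fix $(x,p,q)$, and note that $\|\Phi\|_{C^3}\lesssim1$. Cut the range of $s$ into $O(1/\mu)$ intervals whose length is a small multiple of $\mu$. If one of them contains such a point, then $|\Phi'|\gtrsim\mu$ throughout it, or $|\Phi''|\gtrsim\mu$ throughout it. It then meets $\{|\Phi|\le\mu^6\}$ in measure $O(\mu^{5/2})$. These intervals contribute $O(\mu^{3/2})$ in total.
\end{proof}

\begin{proof}[Proof of Proposition \ref{smoothing}]
For bounded $R$ the claim follows from Cauchy--Schwarz, so let $R$ be large. Put $\varrho=R^{1/10}$, $h=\varrho^22^{-m}$ and $h'=\varrho2^{-m}$.

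\smallskip
\emph{Step 1: frequency bands.} Write $g_3=\sum_{|n|\sim\varrho^2}g_{3,n}$, where $g_{3,n}$ has spectrum within $1/(\kappa h)$ of $n/(\kappa h)$. The function $x\mapsto w(x)g_1(y_1)g_2(y_2)$ has frequencies $O(2^m)$, and $2^m\ll1/(\kappa h)$. So in the $n$-th term we may replace $g_0$ by a smooth projection $g_{0,n}$ onto frequencies within $3/(\kappa h)$ of $-n/(\kappa h)$. Removing the central frequencies, we get
\[
g_{0,n}(y_0)g_{3,n}(y_3)\rho(s)=e^{\mathrm i\theta_n\Gamma(s)}G_n(x,s),\qquad \theta_n=(v_3-v_0)n/h,\qquad|\theta_n|\sim2^m .
\]
Since $\kappa h\lesssim|J|$, Bessel's inequality gives $\sum_n\int_{CJ}|g_{j,n}|^2\lesssim|J|\av{|g_j|^2}{J}$ for $j=0,3$. The same holds for $\kappa h$ times the derivatives of the demodulated pieces. The map $(x,s)\mapsto(y_0,y_3)$ has Jacobian comparable to $\kappa$, and it sends $J\times\mathcal J$ into $CJ\times CJ$. By Cauchy--Schwarz in $n$,
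\begin{equation}\label{Gn}
\sum_n\big(\|G_n\|_{L^2(J\times\R)}+h\|\partial_sG_n\|_{L^2(J\times\R)}\big)\lesssim|J|^{1/2}\tau_J .
\end{equation}

Let $I'$ be an interval of length about $1$ that is a union of intervals $J$. Put
\[
X=\sum_n\int_{I'}\Big|\int g_1(y_1)g_2(y_2)e^{\mathrm i\theta_n\Gamma(s)}G_n\,ds\Big|\,dx,\qquad \tau^2=\sum_{J\subset I'}|J|\tau_J^2 .
\]
We shall prove, for arbitrary bounded $g_1$ and $g_2$, that
\begin{equation}\label{two}
X\lesssim\|g_1\|_\infty\|g_2\|_{L^1(CI')}\,\tau,\qquad X\lesssim R^{-2\delta}\|g_1\|_\infty\|g_2\|_{L^\infty(CI')}\,\tau .
\end{equation}
Split $g_2$ at height $R^\delta\|g_2\|_{L^2(CI')}$. Then \eqref{two} gives $X\lesssim R^{-\delta}\|g_1\|_\infty\|g_2\|_{L^2(CI')}\tau$. Summing over $I'$ against the weight $w$ proves the proposition.

For the first bound in \eqref{two}, use $(x,y_2)$ as coordinates. For fixed $y_2$, both $y_0$ and $y_3$ have derivative $1+O(\kappa)$ in $x$. Cauchy--Schwarz then gives $\sum_n\int_J|G_n|\,dx\lesssim|J|\tau_J$, and we sum over $J$.

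\smallskip
\emph{Step 2: linearization.} For the second bound let $|g_1|,|g_2|\le1$. Let $\phi\in C_c^\infty$ be even and nonnegative, with integral $1$. Put $H_n=g_1(y_1)g_2(y_2)e^{\mathrm i\theta_n\Gamma(s)}$. Replace $G_n$ by $\phi_{h'}*G_n$, with convolution in $s$. By \eqref{Gn}, this costs $O(h'/h)=O(1/\varrho)$ times $\tau$. Move the convolution onto $H_n$ and apply \eqref{Gn} again:
\[
X\lesssim\tau\Big(\varrho^{-1}+\Big(\int_{I'}\int_{\mathcal J}|\phi_{h'}*H_{n(x)}|^2\,ds\,dx\Big)^{1/2}\Big).
\]
Here $n(x)$ is a maximizing index, constant on each $J$.

Both $2^mh'^2$ and $2^m\kappa h'$ are $O(1/\varrho)$. Up to an error $O(1/\varrho)$, we therefore have $|\phi_{h'}*H_{n(x)}|=|\mathcal H|$, where
\[
\mathcal H=\int g_1(y_1+v_1t)\,g_2(y_2+v_2t)\,e^{\mathrm i\Theta t}\phi_{h'}(t)\,dt,\qquad \Theta=2^m\vartheta(x)s^{\beta-1},\qquad|\vartheta|\sim1 .
\]
As $|\mathcal H|\le1$, it remains to bound $\iint|\mathcal H|$ by a negative power of $\varrho$.

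\smallskip
\emph{Step 3: eliminating $g_1$ and $g_2$.} Use $(y_1,y_2)$ as coordinates, and dualize $\iint|\mathcal H|$ by a bounded function $\mathsf c(y_1,y_2)$. For fixed $t$ we obtain a bilinear form in translates of $g_1$ and $g_2$, with kernel $K_t=\mathsf c\,e^{\mathrm i\Theta t}$. Two applications of Cauchy--Schwarz bound its fourth power by a constant times
\[
\int K_t(y_1,y_2)\overline{K_t(y_1',y_2)}\,\overline{K_t(y_1,y_2')}K_t(y_1',y_2')\,dy_1\,dy_1'\,dy_2\,dy_2' .
\]
In the coordinates $(x,s)$, the four vertices are
\[
(x,s),\quad(x-v_2p,s+p),\quad(x-v_1q,s+q),\quad(x-v_2p-v_1q,s+p+q).
\]
So the total phase is $2^m\Phi t$, with $\Phi$ as in Lemma \ref{sublevel}. Average in $t$ and use Jensen's inequality:
\[
\Big(\iint|\mathcal H|\Big)^4\lesssim\int|\widehat\phi(\varrho\,\Phi)|\,dx\,ds\,dp\,dq\lesssim\big|\{|\Phi|\le\varrho^{-1/2}\}\big|+\varrho^{-1}\lesssim\varrho^{-1/48}.\qedhere
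\]
\end{proof}

\section{The multi-scale analysis}

We prove Proposition \ref{decay}. Let $\mathcal K$ be one of the two families of pairs $(k,m)$ in its statement:
\begin{itemize}
\item[(a)] $m$ is fixed, $\kappa_k\le2^{-m}$, and $R=2^m$;
\item[(b)] $k$ is fixed, $2^{-m}<\kappa_k$, and $R=1/\kappa_k$.
\end{itemize}
A \emph{super-tile} for $(k,m)\in\mathcal K$ is a pair $P=(I,\xi)$, where $I$ is dyadic, $|I|=2^mr\sim L_k$, and $\xi\in br^{-1}\Z$. Put $f_{1,P}=f_{1,\xi}$ and $f_{2,P}=f_{2,\xi+e/r}$.

\subsection{Super-tiles with small coefficients}

\begin{lemma}\label{small}
There are numbers $\sa_j(P)\geq0$, $j=1,2$, such that $\av{|f_{j,P}|^2}{I}\lesssim\sa_j(P)^2$, such that $\sum_\xi\sa_j(I,\xi)^2\lesssim1$ for each $(k,m)$ and $I$, and such that
\[
\sum_{P:\ \sa_1,\sa_2\le\eta}|I|\,\sa_1^2\sa_2^2\lesssim(\log R)^2\eta^{1/2}D\qquad(0<\eta\lesssim1).
\]
\end{lemma}

\begin{proof}
\emph{Case (a).} Put
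\[
\sa_j(P)^2=2^{-m}\sum_{|I'|=r}c_j(I',\xi)^2\chi_I^{10}(I').
\]
The first two properties follow from the definition of $c_j$ and from \eqref{bessel}. For the third, we may work with finitely many tiles. Apply Lemma \ref{standard}(b) to $f_1$ and to $f_2$, with threshold $\sigma=\eta^{1/4}$. Expand $\sa_1^2\sa_2^2$ as a sum over pairs of tiles $(I',\xi)$ and $(I'',\xi)$.

The pairs in which neither tile was removed contribute at most a constant times
\[
\sum_{\nu\in\Z}2^{-m}(1+2^{-m}|\nu|)^{-10}\sum_{(I',\xi)}|I'|\,c_1(I',\xi)^2\,c_2(I'+\nu|I'|,\xi)^2 .
\]
By \eqref{L2} with random signs, the inner sum is $O(\log^2(2+|\nu|)\sigma^2D)$. So these pairs contribute $O(m^2\eta^{1/2}D)$.

Now let $T$ be a tree removed for $f_1$; the case of $f_2$ is symmetric. It contributes $\sum_P\sa_2(P)^2X(P)$, where $P$ satisfies $\sa_1,\sa_2\le\eta$ and
\[
X(P)=\sum_{I':\ (I',\xi)\in T}|I'|\,c_1(I',\xi)^2\chi_I^{10}(I')\le\eta^2|I| .
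\]
There are three kinds of terms.
\begin{itemize}
\item The $1$-lacunary tiles have $\sum_PX(P)\lesssim|J_T|$ by Lemma \ref{standard}(a). They contribute $O(\eta^2|J_T|)$.
\item The scales with $r\le|J_T|<|I|$ number at most $m$. Each contributes $O(\eta^2|J_T|)$.
\item The remaining tiles are $2$-lacunary and have $|I|\le|J_T|$. For them $X(P)\lesssim|I|\min(\eta^2,\chi_{J_T}^8(I))\le\eta|I|\chi_{J_T}^4(I)$. Lemma \ref{standard}(a), on the translates of $J_T$, gives $\sum_P|I|\sa_2(P)^2\chi_{J_T}^4(I)\lesssim|J_T|$. They contribute $O(\eta|J_T|)$.
\end{itemize}
Since $\sum_T|J_T|\lesssim\sigma^{-2}D$, the trees contribute $O(m\eta^{1/2}D)$.

\smallskip
\emph{Case (b).} Now $|I|$ is the same for all $P$. Put $W_I=(1+(x-c(I))^2/|I|^2)^{-2}$. Let $\omega_j$ be the interval of radius $|z_j|b/r$ that carries $f_{j,P}$, and define
\[
\sa_j(P)^2=|I|^{-1}\int_{\omega_j}|\widehat{f_jW_I}|^2 .
\]
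Since $1/W_I$ is a polynomial, $W_If_{j,P}$ depends only on the restriction of $\widehat{f_jW_I}$ to $\omega_j$. Schur's test then gives the first property, and Plancherel's theorem gives the second.

Fix $I$. Let $\mu$ be the sum over $j=1,2$ of the images of $|I|^{-1}|\widehat{f_jW_I}|^2d\zeta$ under $\zeta\mapsto\zeta/z_j$. The intervals $\omega_1/z_1$ and $\omega_2/z_2$ are at distance comparable to $1/r$. They lie in a common interval $\omega$, of length comparable to $1/r$, from one of three shifted dyadic grids. Each such $\omega$ arises $O(1)$ times.

The descendants $\omega'$ of $\omega$ at a suitable fixed depth meet at most one of the two intervals. Hence
\[
\min(\sa_1,\sa_2)^2\max(\sa_1,\sa_2)\le\big(\mu(\omega)-\max_{\omega'}\mu(\omega')\big)\mu(\omega)^{1/2}\le2\Big(\mu(\omega)^{3/2}-\sum_{\omega'}\mu(\omega')^{3/2}\Big).
\]
The sum over $\omega$ telescopes and is $O(\mu(\R)^{3/2})$. Also $\mu(\R)\lesssim1$ and $\sum_I|I|\mu(\R)\lesssim D$. So the sum in the lemma is $O(\eta D)$.
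\end{proof}

We need one consequence for $B$. Let $W$ index the pairs $(f_{0,W},f_{3,W})$ of frequency pieces, of width comparable to $b/r'$, that contribute to $B_{r'}^u$. Let $J$ range over the dyadic intervals of length $2^mr'\sim\ell_k$. Then
\begin{equation}\label{E}
\mathcal E:=\sum_{\mathcal K}\sum_{J,W}|J|\av{|f_{0,W}|^2}{J}\av{|f_{3,W}|^2}{J}\lesssim(\log R)^2D .
\end{equation}
If $v_3\ne0$, this is Lemma \ref{small} for $B$, with $\eta\sim1$. If $v_3=0$, only $O(1)$ pieces of $f_0$ occur, and they lie at frequencies $|\xi|\sim1/r'$. Then \eqref{E} follows from \eqref{bessel}, applied to the pieces of $f_3$, and Plancherel's theorem.

\subsection{Proof of Proposition \ref{decay}}
Let $A_P^s$ be the contribution of $(f_{1,P},f_{2,P})$ to $A_r^s$. Then $\sum_{\mathcal K}|\Lambda_{k,m}|\le\sum_P|\Lambda_P|$, summed also over the finitely many $e$, where
\[
\Lambda_P=\iint w_I(x)A_P^s(x)B_{r'}^u(x)\,dx\,d\mu_k(s,u).
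\]
We bound $\Lambda_P$ in two ways.

\smallskip
\emph{First bound.} The spectrum of $w_IA_P^s$ is contained in an interval of length $O(b/r)$. We may replace $B_{r'}^u$ by its smooth projection $\Pi_PB_{r'}^u$ onto the reflected interval. Apply Cauchy--Schwarz and the change of variables $(x,s)\mapsto(y_1,y_2)$:
\begin{equation}\label{first}
|\Lambda_P|\lesssim|I|\,\sa_1\sa_2\,\mathsf g(P),\qquad |I|\,\mathsf g(P)^2:=\iint|w_I||\Pi_PB_{r'}^u|^2\,dx\,d|\mu_k| .
\end{equation}
By Plancherel's theorem, $\sum_P|I|\mathsf g(P)^2\lesssim\sum_{\mathcal K}\int\|B_{r'}^u\|_2^2\,d|\mu_k|$. The spectra of the contributions of different $W$ have bounded overlap, and $u$ has density $O(1/\ell_k)$ under $|\mu_k|$. Changing variables $(x,u)\mapsto(y_0,y_3)$ gives $\sum_P|I|\mathsf g(P)^2\lesssim\mathcal E$.

\smallskip
\emph{Second bound.} Put $\zeta_1=z_1\xi$ and $\zeta_2=z_2\xi$. Choose $\zeta_0,\zeta_3$ so that $\sum_j\zeta_j=0$ and $v_0\zeta_0+v_3\zeta_3=0$. Then $\sum_j\zeta_jy_j=0$ identically. So we may multiply each $f_j$ by $e^{-\mathrm i\zeta_jy}$ without changing the form.

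After this modulation, $f_{1,P}$ and $f_{2,P}$ have frequencies $O(1/r)$. If $W$ contributes to $\Lambda_P$, its frequencies satisfy
\[
|\xi_0+\xi_3|\lesssim b/r'+1/r,\qquad|v_0\xi_0+v_3\xi_3|\sim1/r' .
\]
Hence only $O(1)$ indices $W$ contribute, and for them $|\xi_3|\sim1/r'$.

The form $\Lambda_P$ is a rapidly convergent average, over $s'$ and $u'$, of forms as in Proposition \ref{smoothing} applied to translates of these pieces. Since $\|f_{j,P}\|_\infty\lesssim1$, that proposition gives
\begin{equation}\label{second}
|\Lambda_P|\lesssim R^{-\delta}|I|\min(\sa_1,\sa_2)\,\tau(I),\qquad|I|\tau(I)^2:=\sum_{J,W}|J|\chi_I^{10}(J)\av{|f_{0,W}|^2}{J}\av{|f_{3,W}|^2}{J}.
\end{equation}
Here $\tau(I)$ depends on $(k,m)$, and $\sum_{\mathcal K}\sum_I|I|\tau(I)^2\lesssim\mathcal E$.

\smallskip
\emph{Conclusion.} Use \eqref{first} when $\sa_1,\sa_2\le\eta$, and \eqref{second} otherwise. In the latter case $\min(\sa_1,\sa_2)\le\eta^{-1}\sa_1\sa_2$, and there are $O(\eta^{-2})$ such super-tiles for each $(k,m)$ and $I$. Cauchy--Schwarz, Lemma \ref{small} and \eqref{E} give
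\[
\sum_P|\Lambda_P|\lesssim(\log R)^2D\,\big(\eta^{1/4}+R^{-\delta}\eta^{-2}\big).
\]
Take $\eta=R^{-\delta/4}$. This proves Proposition \ref{decay}, with a smaller $\delta$, and completes the proof of Theorem \ref{main}.\qed

\section{Limits of the range}

\begin{proof}[Proof of Proposition \ref{limits}]
(i) A dilation multiplies $\lambda_3$ and $\lambda_4$ by an arbitrary common positive factor and preserves the operator norm. Let this factor tend to $0$. For Schwartz functions, the operator converges pointwise to $f_3\cdot\mathrm{BHT}(f_1,f_2)$, where
\[
\mathrm{BHT}(f_1,f_2)(x)=\mathrm{p.v.}\int f_1(x-\lambda_1t)f_2(x-\lambda_2t)\,\frac{dt}t .
\]
By Fatou's lemma, $\|f_3\,\mathrm{BHT}(f_1,f_2)\|_p\lesssim\prod_j\|f_j\|_{p_j}$. Taking the supremum over $f_3$ bounds $\mathrm{BHT}$ from $L^{p_1}\times L^{p_2}$ into $L^{1/(\alpha_1+\alpha_2)}$. The substitution $t\mapsto t^a$ gives the claim for the pair $(f_2,f_3)$.

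(ii) There is $t_*>0$ with $\gamma_1'(t_*)=\gamma_3'(t_*)=\lambda_1$. By collinearity, $\gamma_2'(t_*)=\lambda_1$ as well. Let $f_j\ge0$ be a bump that equals $1$ within $C\varepsilon$ of $-\gamma_j(t_*)$ and vanishes beyond $2C\varepsilon$. If $|x|\le\varepsilon^{1/2}$ and $|x-\lambda_1(t-t_*)|\le\varepsilon$, then all three factors in \eqref{def} equal $1$. The integrand is nonnegative for such $x$, since $f_1$ confines $t$ to a neighborhood of $t_*$. So the operator is $\gtrsim\varepsilon$ on $|x|\le\varepsilon^{1/2}$. Boundedness gives $\varepsilon^{1+1/(2p)}\lesssim\varepsilon^{1/p}$ as $\varepsilon\to0$, that is, $p\ge\frac12$.
\end{proof}

\end{document}
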